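\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vr}{\varepsilon}

\title{\bf A short existence proof for a nonlinear Choquard equation with vanishing potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Alves, Figueiredo and Yang on positive solutions of
$$
-\Delta u+V(x)u=\Big(\frac{1}{|x|^\mu}\ast F(u)\Big)f(u)\quad\mbox{in}\quad\R^N,
$$
where $V\geq0$ may vanish at infinity. We penalize $f$ above an explicit profile, and one mean value inequality shows that the solution stays below that profile. No tail estimate, iteration or comparison argument is needed. The proof also shows that it suffices for $V$ to be large on a shell of fixed width.
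\end{abstract}

\section{Introduction and main results}

This note is concerned with the problem
$$
\left\{\aligned
&-\Delta u+V(x)u=\Big(\frac{1}{|x|^\mu}\ast F(u)\Big)f(u)\quad\mbox{in}\quad\R^N,\\
&u\in D^{1,2}(\R^N),\qquad u>0\quad\mbox{in}\quad\R^N.
\endaligned\right.\eqno{(SNE)}
$$
Throughout, $N\geq3$, the functions $V\geq0$ and $f$ are continuous, and $F(s)=\int_0^sf$.

For $N=3$, $\mu=1$ and quadratic $F$, this equation appears in Pekar's model of the polaron and in Choquard's model of a one-component plasma. Constant potentials were studied by Lieb \cite{L} and Lions \cite{Ls}, and for general $f$ by Moroz and Van Schaftingen \cite{MS2}. We refer to \cite{MS4} for a survey.

Potentials that vanish at infinity lead to the zero mass setting of Berestycki and Lions \cite{BL}. For the local Schr\"odinger equation, Alves and Souto \cite{AS} treated such potentials with the penalization method of del Pino and Felmer \cite{DF}, and Silva and Soares \cite{SS} later extended their result. In the semiclassical regime and for power nonlinearities, compactly supported potentials are allowed in \cite{MS1} for the local equation and in \cite{MS3,DPY} for Choquard equations.

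Alves, Figueiredo and Yang \cite{AFY} considered $(SNE)$ with $0<\mu<\frac{N+2}{2}$ under the following conditions, where $2^*=\frac{2N}{N-2}$:
$$
\lim_{s\to0^+}\frac{sf(s)}{s^q}<+\infty\quad\mbox{for some }q\geq2^*,\eqno{(f_1)}
$$
$$
\lim_{s\to+\infty}\frac{sf(s)}{s^p}=0\quad\mbox{for some }p\in\Big(1,\frac{2(N-\mu)}{N-2}\Big),\eqno{(f_2)}
$$
$$
0<\theta F(s)\leq2sf(s)\quad\mbox{for some }\theta>2\mbox{ and all }s>0.\eqno{(f_3)}
$$
Let $\kappa=\frac{2N-\mu}{N-2}$. Since $\frac{2(N-\mu)}{N-2}<\kappa<2^*$, conditions $(f_1)$ and $(f_2)$ give $c_0>0$ such that
$$
sf(s)\leq c_0\min\{s^p,s^q\}\quad\forall s>0,\qquad\mbox{with}\quad1<p<\kappa<q\quad\mbox{and}\quad q\geq2.\eqno{(f_0)}
$$
We always take $c_0$ so large that $c_0F(1)\geq1$ as well. For the potential, put
$$
m=\max_{|x|\leq1}V(x),\qquad
\mathcal{V}(R)=\inf_{|x|\geq R}\Big(\frac{|x|}{R}\Big)^{(q-2)(N-2)}V(x).
$$
The main theorem of \cite{AFY} is the following.

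\begin{thm}\label{T1}
Let $0<\mu<\frac{N+2}{2}$ and let $f$ satisfy $(f_1)-(f_3)$. There is $\mathcal{V}_0=\mathcal{V}_0(m,\theta,p,\mu,c_0)$ such that $(SNE)$ has a positive solution whenever $\mathcal{V}(R)>\mathcal{V}_0$ for some $R>1$.
\end{thm}

As in \cite{AFY}, $N$ and $q$ are regarded as fixed. The threshold constructed there also involves a lower bound for $F$, through a minimax level. Our normalization $c_0F(1)\geq1$ only records this dependence.

The proof in \cite{AFY} replaces $f(s)$ by $\min\{f(s),V(x)s/\ell\}$ outside $B_R$, with $\ell$ large. It then needs a tail estimate for Palais--Smale sequences (Lemma 2.7 there), a Brezis--Kato iteration followed by a bootstrap (Lemma 2.10), and a comparison with $|x|^{2-N}$ (Section 3). Our argument needs none of these steps. It uses only $(f_0)$ and $(f_3)$, and it never uses the behavior of $V$ at infinity, so it proves more.

\begin{thm}\label{T2}
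Let $0<\mu<\frac{N+2}{2}$ and let $f$ satisfy $(f_0)$ and $(f_3)$. There are $L,\Lambda>0$, depending only on $N,q,m,\theta,p,\mu,c_0$, such that $(SNE)$ has a positive solution whenever, for some $R>1$,
\begin{equation}\label{shell}
V(x)\geq\Lambda\quad\mbox{for}\quad R\leq|x|\leq R+L.
\end{equation}
\end{thm}

\noindent{\bf Example.} Take $L$ and $\Lambda$ corresponding to $m=0$. Let $V\geq0$ be continuous and compactly supported, with $V=0$ in $B_1$ and $V=\Lambda$ for $2\leq|x|\leq2+L$. Then Theorem \ref{T2} applies, although $\mathcal{V}\equiv0$.

\medskip

The idea is to let $\rho(x)$ be a small constant plus the distance from $x$ to $B_R$, and to modify $f$ only above a multiple of $\rho^{-(N-2)/2}$. The modified nonlinear term then acts as a potential smaller than $\rho^{-2}$ where $\rho$ is small, because $p<\kappa$, and also where $\rho$ is large, because $q>\kappa$. In between it is absorbed by $V$. The mean value inequality on balls of radius $\rho(x)/2$ then puts the solution below the profile.

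Several ingredients are borrowed. The scheme of penalizing and applying the Mountain Pass Theorem comes from \cite{DF,AS,AFY}, and Lemma \ref{K} rescales the splitting of the convolution in \cite[Lemma 2.6]{AFY}. Deriving the penalization from the expected upper bound, and getting compactness from its decay, are ideas of Moroz and Van Schaftingen \cite{MS3}. There the bound is a supersolution and is verified by comparison. The extra variable in Lemma \ref{MV} is a classical device from the study of Laplace eigenfunctions.

Section 2 solves the penalized problem and contains the mean value estimate. Theorem \ref{T2} is proved in Section 3, and Theorem \ref{T1} is deduced from it in Section 4.

\medskip

{\bf Notations}

\smallskip

\noindent$\bullet$ $B_r(x)$ is the open ball with center $x$ and radius $r$, and $B_r=B_r(0)$. We write $|\cdot|_s$ for the norm of $L^s(\R^N)$ and $u_\pm=\max\{\pm u,0\}$. Integrals with no domain are over $\R^N$.

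\noindent$\bullet$ $E$ is the Hilbert space of all $u\in D^{1,2}(\R^N)$ with $\|u\|^2=\int(|\nabla u|^2+Vu^2)<\infty$, and $\langle\cdot,\cdot\rangle$ is its inner product. Solutions are weak solutions in $E$. By Sobolev's inequality, $|u|_{2^*}\leq C\|u\|$ with $C=C(N)$.

\noindent$\bullet$ $a=\frac{N-2}{2}$, so that $a2^*=N$ and $a\kappa=N-\frac\mu2$. We also set
$$
\alpha=a(\kappa-p)>0,\qquad\beta=a(q-\kappa)>0.
$$

\noindent$\bullet$ Every constant may depend on $N,q,m,\theta,p,\mu,c_0$. Any further dependence is indicated.

\section{The penalized problem}

From now on we assume the hypotheses of Theorem \ref{T2} on $\mu$ and $f$, and we fix $R>1$. The condition on $\mu$ says that $a<N-\mu$, so we can fix $\sigma$ with
\begin{equation}\label{sigma}
1<\sigma\leq\min\{2,p,\theta/2\}\quad\mbox{and}\quad a\sigma<N-\mu.
\end{equation}
For parameters $0<\vr\leq1$ and $b\geq1$, which will be chosen in Section 3, let
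$$
\rho(x)=\vr+(|x|-R)_+,\qquad w(x)=b\rho(x)^{-a}.
$$
Since $\rho$ is $1$-Lipschitz,
\begin{equation}\label{lip}
\rho\geq r\quad\mbox{in}\quad B_r(x),\qquad\mbox{where}\quad r=\rho(x)/2.
\end{equation}
Define the continuous function
$$
g(x,s)=\left\{\begin{array}{ll}
0&\mbox{if }s\leq0,\\
f(s)&\mbox{if }0<s\leq w(x),\\
f(w(x))\big(s/w(x)\big)^{\sigma-1}&\mbox{if }s>w(x),
\end{array}\right.
$$
and let $G(x,s)=\int_0^sg(x,\tau)\,d\tau$. For $s>0$ and $p\leq t\leq q$ we have
\begin{equation}\label{g}
0<\sigma G(x,s)\leq sg(x,s)\leq c_0\min\{s,w\}^{t-\sigma}s^\sigma.
\end{equation}
Indeed, for $s\leq w$ this follows from $(f_3)$ and $(f_0)$. For $s>w$, the difference $sg-\sigma G$ is constant in $s$, and $sg=wf(w)(s/w)^\sigma$. Taking $t=q$ and $t=p$ in \eqref{g} and using $1<\sigma\leq2\leq q$, we get
\begin{equation}\label{g2}
g(x,s)\leq c_0w^{q-2}s,\qquad g(x,s)\leq c_0w^{p-1}(s/w)^{\sigma-1}\leq c_0w^{p-2}(s+w).
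\end{equation}

The penalized problem is
$$
-\Delta u+V(x)u=K(u)g(x,u),\quad u\in E,\qquad\mbox{where}\quad K(u)=\frac{1}{|x|^\mu}\ast G(x,u).\eqno{(APE)}
$$
By \eqref{g} with $t=\kappa$, we have $0\leq g(x,s)\leq c_0|s|^{\kappa-1}$. Hence $u\mapsto G(\cdot,u)$ is a $C^1$ map from $L^{2^*}$ to $L^{2^*/\kappa}$. The Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL} states that the bilinear form $\iint h_1(x)h_2(y)|x-y|^{-\mu}$ is bounded on $L^{2N/(2N-\mu)}=L^{2^*/\kappa}$. Therefore
$$
\Phi(u)=\frac12\|u\|^2-\frac12\int K(u)G(x,u)
$$
is of class $C^1$ on $E$, its critical points are the solutions of $(APE)$, and
\begin{equation}\label{small}
\Phi(u)\geq\frac12\|u\|^2-C\|u\|^{2\kappa}.
\end{equation}
Moreover, $\sigma G\leq sg$ gives
\begin{equation}\label{AR}
\Phi(u)-\frac{1}{2\sigma}\Phi'(u)u\geq\frac{\sigma-1}{2\sigma}\|u\|^2.
\end{equation}

The next estimate provides both the compactness and the pointwise bound.

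\begin{lem}\label{K}
For each $D>0$ there is $A=A(D,b)\geq1$, independent of $\vr$ and $R$, such that $|u|_{2^*}\leq D$ implies
\begin{align}
K(u)g(x,u)&\leq A\rho^{-2-\beta}|u|,\label{far}\\
K(u)g(x,u)&\leq A\rho^{-2+\alpha}(|u|+\rho^{-a}).\label{near}
\end{align}
\end{lem}

\begin{proof}
Fix $x$ and let $r=\rho(x)/2$. By \eqref{g} with $t=\kappa$ and by \eqref{lip}, we have $G(y,u)\leq c_0|u|^\kappa$ everywhere and $G(y,u)\leq c_0(br^{-a})^{\kappa-\sigma}|u|^\sigma$ in $B_r(x)$. H\"older's inequality gives
$$
\aligned
\int_{\R^N\setminus B_r(x)}\frac{|u(y)|^\kappa}{|x-y|^\mu}\,dy
&\leq D^\kappa\Big(\int_{\R^N\setminus B_r}|y|^{-2N}dy\Big)^{\frac{\mu}{2N}}=CD^\kappa r^{-\mu/2},\\
\int_{B_r(x)}\frac{|u(y)|^\sigma}{|x-y|^\mu}\,dy
&\leq D^\sigma\Big(\int_{B_r}|y|^{-\frac{\mu N}{N-a\sigma}}dy\Big)^{\frac{N-a\sigma}{N}}=CD^\sigma r^{N-\mu-a\sigma},
\endaligned
$$
where the last integral is finite by \eqref{sigma}. As $N-\mu-a\kappa=-\mu/2$, it follows that
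$$
K(u)\leq C(D,b)\,\rho^{-\mu/2}.
$$
Multiply this by each inequality in \eqref{g2}, and note that $\rho^{-\mu/2}w^{t-2}=b^{t-2}\rho^{-2+a(\kappa-t)}$.
\end{proof}

\begin{lem}\label{PS}
$\Phi$ satisfies the Palais--Smale condition.
\end{lem}

\begin{proof}
Suppose that $\Phi(u_n)$ is bounded and $\Phi'(u_n)\to0$. By \eqref{AR}, $(u_n)$ is bounded in $E$. Along a subsequence, $u_n\to u$ weakly in $E$ and almost everywhere. The functions $|u_n||u_n-u|$ are bounded in $L^{N/(N-2)}$ and tend to $0$ almost everywhere, so they tend to $0$ weakly in that space. The weight $\rho^{-2-\beta}$ belongs to its dual $L^{N/2}$. Hence, by \eqref{far},
$$
\|u_n-u\|^2\leq\Phi'(u_n)(u_n-u)-\langle u,u_n-u\rangle+A\int\rho^{-2-\beta}|u_n||u_n-u|\to0.\qedhere
$$
\end{proof}

\begin{thm}\label{MP}
There is $D>0$, independent of $\vr$, $b$ and $R$, such that $(APE)$ has a nontrivial solution $u\geq0$ with $|u|_{2^*}\leq D$.
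\end{thm}

\begin{proof}
Fix a nonnegative $\varphi\in C_0^\infty(B_1)$ with $\varphi=1$ in $B_{1/2}$. For $x\in B_1$ we have $w(x)\geq1$, so $G(x,1)=F(1)\geq1/c_0$. By \eqref{g}, $G(x,s)/s^\sigma$ is nondecreasing in $s>0$. Thus, for $T\geq1$,
$$
\Phi(T\varphi)\leq\frac{T^2}{2}\int(|\nabla\varphi|^2+m\varphi^2)-\frac{T^{2\sigma}}{2c_0^2}\int_{B_{1/2}}\int_{B_{1/2}}\frac{dx\,dy}{|x-y|^\mu}.
$$
Fix $T$ so that the right side is negative, and call its first term $d$. Then $d$ is independent of $\vr$, $b$ and $R$, and $\Phi\leq d$ on the segment from $0$ to $T\varphi$.

By \eqref{small}, $\Phi$ has a positive infimum on every sufficiently small sphere about $0$. In view of Lemma \ref{PS}, the Mountain Pass Theorem \cite{AR} gives a critical point $u$ with $0<\Phi(u)\leq d$. Testing with $u_-$ shows that $u\geq0$. Finally, \eqref{AR} gives $\|u\|^2\leq2\sigma d/(\sigma-1)$, and Sobolev's inequality provides $D$.
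\end{proof}

It remains to turn this integral bound into a pointwise one.

\begin{lem}\label{MV}
There is $C_N\geq1$, depending only on $N$, with the following property. If $0\leq u\in L^{2^*}(\R^N)$ and
\begin{equation}\label{sub}
-\Delta u\leq\rho^{-2}(u+\rho^{-a})\quad\mbox{in}\quad\R^N
\end{equation}
in the sense of distributions, then $u\leq C_N(1+|u|_{2^*})\rho^{-a}$ almost everywhere.
\end{lem}

\begin{proof}
Let $x$ be a Lebesgue point of $u$ and let $r=\rho(x)/2$. By \eqref{lip} and \eqref{sub}, the function $v=u+r^{-a}$ satisfies $\Delta v+r^{-2}v\geq0$ in $B_r(x)$. This says that
$$
U(y,\tau)=v(y)e^{\tau/r}
$$
is subharmonic in $B_r(x)\times\R\subset\R^{N+1}$ in the sense of distributions. At a Lebesgue point, such a function is at most its mean over a ball centered there, as one sees by mollifying. We apply this to the ball of radius $r$ about the Lebesgue point $(x,0)$, on which $e^{\tau/r}\leq e$. With H\"older's inequality, we obtain
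$$
u(x)\leq U(x,0)\leq\frac{C}{r^N}\int_{B_r(x)}(u+r^{-a})\,dy\leq C'(|u|_{2^*}+1)r^{-a},
$$
where $C$ and $C'$ depend only on $N$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Take $D$ from Theorem \ref{MP}, set $b=C_N(1+D)$, and take $A=A(D,b)$ from Lemma \ref{K}. None of these numbers depends on $\vr$ or $R$, so we may define
$$
\vr=A^{-1/\alpha},\qquad L=A^{1/\beta},\qquad\Lambda=A\vr^{-2-\beta}.
$$
Assume \eqref{shell}, and let $u$ be the solution given by Theorem \ref{MP}. We check \eqref{sub} by bounding $-\Delta u=K(u)g(x,u)-Vu$ in three regions.
\begin{itemize}
\item If $|x|<R$, then $A\rho^\alpha=1$, and \eqref{near} gives $K(u)g(x,u)\leq\rho^{-2}(u+\rho^{-a})$.
\item If $R\leq|x|\leq R+L$, then $\rho\geq\vr$, and \eqref{far} gives $K(u)g(x,u)\leq\Lambda u\leq Vu$.
\item If $|x|>R+L$, then $A\rho^{-\beta}\leq1$, and \eqref{far} gives $K(u)g(x,u)\leq\rho^{-2}u$.
\end{itemize}
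Since $Vu\geq0$, inequality \eqref{sub} holds, and Lemma \ref{MV} yields
$$
u\leq C_N(1+D)\rho^{-a}=w.
$$
Consequently $g(x,u)=f(u)$ and $G(x,u)=F(u)$, so $u$ solves the equation in $(SNE)$.

As $u$ is bounded, \eqref{far} shows that $\Delta u$ is locally bounded, and so $u\in C^1(\R^N)$. Since $-\Delta u+Vu\geq0$, $u\geq0$ and $u\not\equiv0$, the strong maximum principle \cite[Theorem 8.19]{GT} gives $u>0$ in $\R^N$. \hfill$\Box$

\section{Proof of Theorem \ref{T1}}

Conditions $(f_1)$ and $(f_2)$ imply $(f_0)$, so Theorem \ref{T2} provides $L$ and $\Lambda$. Set
$$
\gamma=(q-2)(N-2),\qquad\mathcal{V}_0=\Lambda(1+L)^\gamma.
$$
If $R>1$ and $\mathcal{V}(R)>\mathcal{V}_0$, then for $R\leq|x|\leq R+L$,
$$
V(x)\geq\mathcal{V}(R)\Big(\frac{R}{R+L}\Big)^\gamma\geq\frac{\mathcal{V}_0}{(1+L)^\gamma}=\Lambda.
$$
Thus \eqref{shell} holds, and $(SNE)$ has a positive solution. \hfill$\Box$

\begin{Rem}\rm
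The arXiv version of \cite{AFY} has a second theorem, for radial $V$, $\mu<4$ and the critical power $f(s)=s^{\kappa-1}$. It asserts existence when $\inf_{|x|\geq R}|x|^{(4-\mu)/2}V(x)$ is large for some $R>1$. We do not treat it, and it cannot hold as stated. The potential $V\equiv1$ satisfies its hypothesis for large $R$. For this potential, every solution $u\in E=H^1(\R^N)$ obeys the Poho\v zaev identity \cite{MS2}
$$
\frac{N-2}{2}\int|\nabla u|^2+\frac N2\int u^2=\frac{2N-\mu}{2}\int\Big(\frac1{|x|^\mu}\ast F(u)\Big)F(u).
$$
Testing the equation with $u$ shows that the right side equals $\frac{N-2}{2}\|u\|^2$, which forces $u=0$.
\end{Rem}

\end{document}
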